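\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumerate,fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\newcommand{\A}{\mathbb{A}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathrel{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}}
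\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Finite extensions of geometric fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a large field $K$ of characteristic zero that is model complete and algebraically bounded in the language of rings, and that is definable without parameters in the pure field $L$ for every finite extension $L/K$.
Thus $K$ is geometric, but none of its proper finite extensions is.

We also show that the algebraic consequences of stability and rosiness for geometric fields do extend to their finite extensions: a rosy field definable in a geometric structure is bounded, and an infinite stable one is algebraically closed.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Geometric fields and finite extensions}
A field, possibly with extra structure, is \textbf{geometric} if model-theoretic algebraic closure satisfies exchange in all models of its theory.
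It is \textbf{algebraically bounded} if, in all these models, $\acl(A)$ is the relative algebraic closure of the subfield generated by $A$ and $\dcl(\emptyset)$; see~\cite{vdD89,JY23}.
A pure field is \textbf{very slim} if the same holds with $\dcl(\emptyset)$ omitted~\cite{JK10}.

Fornasiero, Kaplan, and Matthews~\cite{FKM26} prove that a stable, simple, or rosy geometric field has rank one in the corresponding sense.
As they point out, the standing conjectures on supersimple and superrosy fields would then force the simple ones to be pseudo-algebraically closed (PAC) and the rosy ones to be pseudo-real closed.
Both classes are closed under finite extensions.
So is the class of henselian fields of characteristic zero, the other classical source of geometric fields.
Even for the curve-excluding fields of Johnson and Ye~\cite{JYcx}, which need not be large, the proper finite extensions are PAC and hence geometric.

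One might therefore expect every finite extension of a geometric field to be geometric \emph{as a pure field}.
We show that this can fail for all proper finite extensions at once, even for a large, model complete field.

\begin{thmA}[Theorems~\ref{thm:defines} and~\ref{thm:tame}, Corollary~\ref{cor:nongeometric}]\label{thmA}
There is a field $K$ of characteristic zero with the following properties.
\begin{enumerate}
\item $K$ is large, very slim, and model complete in the language of rings.
\item For each $n\geq 2$, there is a universal ring formula without parameters that defines $K$ in every extension of $K$ of degree $n$.
\item No proper finite extension of $K$ is geometric or model complete, even after naming parameters.
\end{enumerate}
\end{thmA}

In particular, none of the classes of geometric, algebraically bounded, or very slim pure fields is closed under finite extensions.
The same goes for the \'ez fields of Walsberg and Ye, since large model complete fields are \'ez and \'ez fields are algebraically bounded~\cite{WY23}.
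The formula in (2) cannot be existential: by a theorem of Fehm, a perfect large field has no existentially definable infinite proper subfield~\cite{Fe10}.

The definition of $K$ is easy to describe.
For each $n$ we fix a plane curve $C_n$ over $\Q$.
If $[L:K]=n$ and $S\subseteq L$ is the set of $x$-coordinates of points of $C_n(L)$, then $K$ is the complement of the sumset $S+2S$, up to a finite set.

\subsection*{Stable and rosy extensions}
By Theorem~\ref{thmA}, the results of~\cite{FKM26} do not apply to a finite extension of a geometric field.
Their main algebraic consequences remain true nonetheless.
Recall that a field is \textbf{bounded} if it has finitely many separable extensions of each degree.

\begin{thmA}[Theorem~\ref{thm:rosy}]\label{thmB}
Let $L$ be an infinite field definable in a geometric structure.
\begin{enumerate}
\item If the pure field $L$ is rosy (for instance, simple), then $L$ is perfect and bounded.
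\item If the pure field $L$ is stable, then $L$ is algebraically closed.
\end{enumerate}
\end{thmA}

The analogous results for large fields are in~\cite{JTWY24,KMW26}.
Some hypothesis on $L$ is needed: using the announced proof of the geometric Lang conjecture, an unbounded stable field is constructed in~\cite{CFTTWY26}.

\subsection*{Earlier work and scope}
We obtain $K$ as an existentially closed field in which certain varieties have no points.
This method is due to Johnson and Ye~\cite{JYcx}, as is the use of boundedness of maps to curves to axiomatize such fields.
Weil restrictions were used in a related construction by Srinivasan~\cite{Sr19}.
What is new here is that we exclude a condition on points of every degree simultaneously, and arrange for the excluded values to be exactly the ground field.
The proof of Theorem~\ref{thmB} adapts the difference quotient argument of~\cite[Lemma 2.1]{FKM26} and the boundedness argument of Pillay and Poizat~\cite{PP95}.

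We do not settle the central question in this area, namely whether simple geometric fields are PAC.
The field $K$ is unbounded, and therefore not simple; see Section~\ref{sec:final}.

\section{A sequence of curves}\label{sec:curves}
In this section and the next, all fields have characteristic zero.
We write $\overline F$ for an algebraic closure of $F$, and $\Omega$ always denotes an algebraically closed field.
The \textbf{degree} of a point $R$ over $F$ is $[F(R):F]$.

We use the following basic properties of abelian varieties; see~\cite{Mi86}.
A rational map from a smooth variety to an abelian variety is a morphism.
A morphism from a product of projective varieties to an abelian variety is a sum of morphisms from the factors.
Over an algebraically closed field, $\Hom(B,A)$ is free of finite rank, does not grow under field extension, and embeds into the homomorphisms of $\ell$-adic Tate modules.

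\begin{fact}\label{fact:end}\
\begin{enumerate}
\item The Jacobian of the geometric generic plane curve of degree $d\geq 3$ has endomorphism ring $\Z$.
\item Given an abelian scheme over a dense open $U\subseteq \A^N_\Q$, the points of $U\cap\Z^N$ whose fiber has the same geometric endomorphism ring as the generic fiber are Zariski dense.
\end{enumerate}
\end{fact}

Part (1) holds because the monodromy group of the family is Zariski dense in the symplectic group~\cite{Be86}.
Part (2) follows from the main theorem of~\cite{Ma96}, which places the exceptional points in a box of side $H$ on a hypersurface of degree polynomial in $\log H$; see also~\cite{No95}.

We use homogeneous coordinates $X,Y,Z$ on $\PP^2$ and put $x\coloneqq X/Z$ and $y\coloneqq Y/Z$.
A point is \textbf{affine} if $Z\neq0$.

\begin{lemma}\label{lem:curves}
For each $m\geq1$, there is a smooth plane curve $C_m$ over $\Q$ of degree $d_m\coloneqq 4m+1$ such that:
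\begin{enumerate}[(a)]
\item no point of $C_m$ has degree at most $m$ over $\Q$;
\item $x$ has a simple pole at each non-affine point of $C_m$, and all ramification indices of $x$ are at most $2$;
\item the Jacobian $J_m$ of $C_m$ has endomorphism ring $\Z$ over $\overline\Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $d\coloneqq d_m$ and consider the curves
\[
X^d+2Y^d+4Z^d+8G(X,Y,Z)=0,
\]
where $G$ ranges over all forms of degree $d$.
Smoothness and (b) hold for $G$ in a dense open set.
By Fact~\ref{fact:end}, we may choose $G$ in this set with integer coefficients so that (c) holds as well.

For (a), consider a point of $\PP^2$ over a number field of degree at most $m$.
Let $v$ be a valuation on this field with $v(2)=1$, so that positive values of $v$ are at least $1/m$.
Scale the point so that $\min(v(X),v(Y),v(Z))=0$.
The terms $X^d$, $2Y^d$, $4Z^d$ have value $0$, $1$, $2$, respectively, when the corresponding coordinate is a unit, and value at least $d/m>4$ otherwise.
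Also $v(8G)\geq3$.
Thus exactly one of the four terms has least value, and the point is not on the curve.
\end{proof}

We fix these curves for the rest of the paper.
The $J_m$ are geometrically simple of distinct dimensions, so over any $\Omega$ we have
\begin{equation}\label{eq:hom}
\End(J_m)=\Z,\qquad \Hom(J_n,J_m)=0\quad\text{for }n\neq m.
\end{equation}

\subsection{Points of low degree over function fields}

\begin{fact}[Castelnuovo's inequality, {\cite[Theorem 3.11.3]{St09}}]\label{fact:cast}
Suppose that a function field in one variable over $\Omega$ is the compositum of two subfields of indices $n_1,n_2$ and genera $g_1,g_2$.
Then its genus is at most $n_1g_1+n_2g_2+(n_1-1)(n_2-1)$.
\end{fact}

\begin{lemma}\label{lem:height}
Let $E/\Omega$ be a function field in one variable of genus $\gamma$, and let $R\in C_m(\overline E)\setminus C_m(\Omega)$ have degree at most $m$ over $E$.
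Then
\[
d_m\cdot[E(R):\Omega(R)]\leq\gamma.
\]
\end{lemma}
\begin{proof}
Put $d\coloneqq d_m$, $e\coloneqq[E(R):E]$, and $\mu\coloneqq[E(R):\Omega(R)]$, and let $\gamma'$ be the genus of $E(R)$.
For general $c\in\Omega$, the element $u\coloneqq x(R)+cy(R)$ generates $E(R)$ over $E$ and satisfies $[E(R):\Omega(u)]=\mu d$.
The Riemann--Hurwitz formula and Fact~\ref{fact:cast} give
\[
\mu d(d-3)\leq 2\gamma'-2\leq 2e\gamma+2(e-1)\mu d.
\]
Hence $\mu d(d-1-2e)\leq 2e\gamma$.
It remains to note that $d-1-2e\geq 2m\geq 2e$.
\end{proof}

\subsection{The fibers of the sum map}
Fix $n\geq1$.
For $z\in\Omega$, let $D_z\subseteq C_n\times C_n$ be the curve
\[
XZ'+2X'Z=zZZ',
\]
where the primed coordinates belong to the second factor.
On pairs of affine points, this equation reads $x(P)+2x(Q)=z$.

\begin{lemma}\label{lem:fibers}
Let $z\in\Omega$ be transcendental over $\Q$.
Then $D_z$ is smooth and irreducible.
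Moreover, every morphism $D_z\to J_m$ over $\Omega$ has the form $(P,Q)\mapsto\alpha(P)+\beta(Q)$ for morphisms $\alpha,\beta\colon C_n\to J_m$.
\end{lemma}
\begin{proof}
View the curves $D_z$ as a projective family over $\A^1_{\overline\Q}$.
Each fiber is an ample divisor on $C_n\times C_n$, so it is connected.
If one of $P,Q$ is not affine and $(P,Q)\in D_z$, then neither is affine.
At such a point, $u\coloneqq1/x(P)$ and $v\coloneqq1/x(Q)$ are local coordinates, and $D_z$ has the smooth equation $v+2u=zuv$.
On pairs of affine points, all critical points of $x(P)+2x(Q)$ are nondegenerate by Lemma~\ref{lem:curves}(b).
Thus every fiber is at worst nodal, and the generic fiber is smooth and geometrically irreducible.

Let $k\coloneqq\overline\Q(z)$, and let $B$ be the Jacobian of $D_z$ over $k$.
The group $\Gal(\overline k/k)$ acts through a finite quotient on the finitely generated group $H\coloneqq\Hom_{\overline k}(B,J_m)$.
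By the Picard--Lefschetz formula, inertia at any point of $\A^1$ acts unipotently on the Tate module of $B$.
It acts trivially on the Tate module of $J_m$.
Its action on $H$ is therefore both unipotent and of finite order, hence trivial.
Since $\A^1_{\overline\Q}$ is simply connected, $\Gal(\overline k/k)$ acts trivially on $H$.
Consequently, every homomorphism $B\to J_m$ over $\Omega$ is defined over $k$.

A pair of non-affine points gives a $k$-rational point on $D_z$.
After a translation, a morphism $D_z\to J_m$ sends this point to zero.
It is then induced by a homomorphism $B\to J_m$, so it is defined over $k$.
As $k(D_z)=\overline\Q(C_n\times C_n)$, it is the restriction of a rational map from $C_n\times C_n$ to $J_m$.
Any such map has the required form.
\end{proof}

\begin{proposition}\label{prop:lowpoints}
Let $z_1,\ldots,z_n\in\Omega$ each be transcendental over $\Q$.
Let $E$ be the function field of $D_{z_1}\times\cdots\times D_{z_n}$ over $\Omega$, with generic point $(P_i,Q_i)_{i\leq n}$.
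If $R\in C_m(\overline E)\setminus C_m(\Omega)$ has degree at most $m$ over $E$, then $m=n$ and $R$ is one of the points $P_i$ or $Q_i$.
\end{proposition}
\begin{proof}
Embed $C_m$ in $J_m$ using a point of $C_m(\Omega)$.
Let $R=R_1,\ldots,R_e$ be the distinct conjugates of $R$ over $E$.
Their sum lies in $J_m(E)$, so it is a morphism $\prod_i D_{z_i}\to J_m$.
By Lemma~\ref{lem:fibers} and~\eqref{eq:hom},
\[
R_1+\cdots+R_e=c+\sum_{i=1}^n(a_iP_i+b_iQ_i)
\]
for some $c\in J_m(\Omega)$ and $a_i,b_i\in\Z$, where the sum on the right is absent if $m\neq n$.

The regular differentials on $C_m$ are the forms $p\,\omega$, where $\omega$ is a fixed nonzero form and $p\in\Omega[x,y]$ has degree at most $d_m-3=4m-2$.
Each is the restriction of an invariant differential on $J_m$.
Pulling back, we obtain the identity
\begin{equation}\label{eq:trace}
\sum_{j=1}^e p(R_j)\,R_j^*\omega=\sum_{i=1}^n\big(a_i\,p(P_i)\,P_i^*\omega+b_i\,p(Q_i)\,Q_i^*\omega\big)
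\end{equation}
in the space of K\"ahler differentials of $\overline E/\Omega$.
All the points involved are affine, as none is $\Omega$-rational.
By linearity,~\eqref{eq:trace} holds for all $p\in\overline E[x,y]$ of degree at most $4m-2$.

Suppose that the conclusion fails, so $R_1$ occurs only once in~\eqref{eq:trace}.
There are at most $m-1$ other points if $m\neq n$, and at most $3m-1$ if $m=n$.
Since $3m-1\leq4m-2$, we can take for $p$ a product of linear polynomials that vanishes at all the other points but not at $R_1$.
Then $R_1^*\omega=0$.
This is impossible in characteristic zero, since $R_1$ is a generic point of $C_m$ over $\Omega$.
\end{proof}

\section{A geometric field defined by its finite extensions}\label{sec:field}

\begin{definition}
An \textbf{$m$-pair} over a field $F$ is a pair $(P,Q)$ of affine points of $C_m(\overline F)$ such that
\[
[F(P,Q):F]\leq m\qquad\text{and}\qquad x(P)+2x(Q)\in F.
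\]
We call $F$ \textbf{good} if $\Q$ is relatively algebraically closed in $F$ and there is no $m$-pair over $F$ for any $m\geq1$.
\end{definition}

There is an $m$-pair over $F$ if and only if the following holds:
\begin{enumerate}
\item[$(*)_m$] there are a monic $g\in F[W]$ with $1\leq\deg g\leq m$ and solutions $P,Q$ of the affine equation of $C_m$ in $F[W]/(g)$ such that $x(P)+2x(Q)\in F$.
\end{enumerate}
Indeed, given an $m$-pair we take for $g$ the minimal polynomial of a primitive element, and conversely we evaluate at a root of $g$.
Since $(*)_m$ is existential, good fields form an elementary class that is closed under subfields and unions of chains.
The field $\Q$ is good by Lemma~\ref{lem:curves}(a).

\begin{lemma}\label{lem:good}
Let $F$ be good.
\begin{enumerate}
\item If $F'/F$ is regular and $(P,Q)$ is an $m$-pair over $F'$, then $P$ and $Q$ are not both algebraic over $F$.
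\item The field $F((t))$ is good.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), linear disjointness of $F'$ and $\overline F$ would otherwise make $(P,Q)$ an $m$-pair over $F$.

For (2), note that $\Q$ is relatively algebraically closed in $F((t))$.
Suppose that $(P,Q)$ is an $m$-pair over $F((t))$, and extend the $t$-adic valuation to $F((t))(P,Q)$.
The residue field has degree at most $m$ over $F$.
As $C_m$ is projective, $P$ and $Q$ reduce to points $\bar P,\bar Q$ of $C_m$ over the residue field.
The non-affine points of $C_m$ have degree greater than $m$ over $\Q$, hence over $F$, so $\bar P$ and $\bar Q$ are affine.
Thus $x(P)+2x(Q)\in F[[t]]$, with residue $x(\bar P)+2x(\bar Q)$.
This makes $(\bar P,\bar Q)$ an $m$-pair over $F$, a contradiction.
\end{proof}

\subsection{The axioms}
Let $t=(t_1,\ldots,t_r)$ with $r\geq1$.
For an absolutely irreducible $f\in F[t,w]$ that is monic in $w$, let $F_f$ be the fraction field of $F[t,w]/(f)$.
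Every proper finitely generated regular extension of $F$ has this form.

\begin{proposition}\label{prop:definable}
For all $r$ and $N$, there is a ring formula $\theta_{r,N}$ with the following property.
If $F$ is good and $f\in F[t,w]$ is as above, of total degree at most $N$, then $F_f$ is good if and only if the coefficients of $f$ satisfy $\theta_{r,N}$ in $F$.
\end{proposition}
\begin{proof}
As $F_f/F$ is regular, $F_f$ fails to be good exactly when it has an $m$-pair $(P,Q)$ for some $m$.
We bound the complexity of such a pair in terms of $N$.

Let $h$ be the Weil height on $\overline{F(t)}$ attached to $\PP^r$; see~\cite[Sections 1.4 and 1.5]{BG06}.
Explicitly, if the minimal polynomial of $u$ has degree $e$ and is scaled to have coprime coefficients in $F[t]$, then $e\,h(u)$ is the largest degree of a coefficient.
The function $h$ is Galois invariant, vanishes exactly on $\overline F$, and satisfies
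\[
h(u+v)\leq h(u)+h(v),\qquad h(uv)\leq h(u)+h(v),\qquad h(1/u)=h(u).
\]
Also, $h(w)\leq N$.

To apply Lemma~\ref{lem:height}, we restrict to a generic line.
Let $a,b$ be $r$-tuples of indeterminates and let $s$ be another indeterminate.
Put $\Omega\coloneqq\overline{F(a,b)}$, and extend $t\mapsto a+sb$ to an embedding $\overline{F(t)}\to\overline{\Omega(s)}$.
This embedding preserves heights, where the height on the target is taken with respect to $s$.
Indeed, minimal polynomials stay irreducible over $F(a,b)(s)$, which is purely transcendental over $F(t)$.
Their coefficients stay coprime and keep their degrees, since a generic line misses any closed subset of $\PP^r_F$ of codimension at least two.
Finally, extending the constants from $F(a,b)$ to $\Omega$ does not change heights.

The image of $F_f$ lies in $E\coloneqq\Omega(s,w)$.
This is the function field of a plane curve of degree at most $N$, so it has genus at most $N^2$.
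Suppose that $R\in\{P,Q\}$ is not algebraic over $F$.
Then $x(R)$ has positive height, so $R\notin C_m(\Omega)$, and Lemma~\ref{lem:height} gives $d_m[E(R):\Omega(R)]\leq N^2$.
Hence $m\leq N^2$, and the functions $x(R),y(R)\in E(R)$ have degree at most $N^2$, so they have height at most $N^2$.
By Lemma~\ref{lem:good}(1), there is at least one such $R$.
Points algebraic over $F$ have coordinates of height zero.
We conclude that $m\leq N^2$ and that all four coordinates of $P$ and $Q$ have height at most $N^2$.

Choose a $\Q$-linear combination $\xi$ of these coordinates that generates $F_f(P,Q)$ over $F_f$, and let $g$ be its minimal polynomial.
The coefficients of $g$ are elementary symmetric functions of conjugates of $\xi$.
The coefficients expressing the four coordinates in the basis $1,\xi,\xi^2,\ldots$ are obtained by Cramer's rule from conjugates of $\xi$ and of those coordinates.
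All these elements of $F_f$ therefore have height bounded in terms of $N$.
By Cramer's rule again, so do their coefficients in the basis $1,w,w^2,\ldots$ of $F_f$ over $F(t)$.
These last coefficients are thus quotients of polynomials of degree at most some $N'$ depending only on $N$.

In summary, $F_f$ is not good if and only if, for some $m\leq N^2$, condition $(*)_m$ holds in $F_f$ with witnesses built from polynomials in $F[t]$ of degree at most $N'$.
This is a first-order condition on the coefficients of $f$.
\end{proof}

\begin{definition}
Let $T$ be the theory of good fields $K$ such that, whenever $f\in K[t,w]$ is as above, $K_f$ is good, and $p\in K[t]$ is nonzero, the system $f(t,w)=0$, $p(t)\neq0$ has a solution in $K$.
\end{definition}

These conditions are first-order by Proposition~\ref{prop:definable} and the definability of absolute irreducibility.

\begin{lemma}\label{lem:T}\
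\begin{enumerate}
\item Every good field has a regular extension that is a model of $T$. In particular, $T$ is consistent.
\item Every model of $T$ is existentially closed in each of its good regular extensions.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), build a chain of good fields by passing from $F$ to $F_f$ whenever $F_f$ is good, in such a way that every $f$ over the union $K$ is considered at some stage $F$.
If $K_f$ is good, then so is its subfield $F_f$, so a generic zero of $f$ over $F$ was adjoined.
Considering each $f$ at cofinally many stages takes care of all $p$, and so $K\models T$.

For (2), let $K\models T$ and let $F/K$ be good and regular.
A finitely generated $K$-subalgebra of $F$ other than $K$ has a good fraction field $K_f$, and it lies in $K[t,w,1/p]/(f)$ for some nonzero $p\in K[t]$.
By the axioms, it admits a $K$-algebra homomorphism to $K$.
\end{proof}

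\subsection{Defining the ground field}

\begin{proposition}\label{prop:sum}
Let $K\models T$, let $L/K$ have degree $n\geq2$, and let $z\in L\setminus K$ be transcendental over $\Q$.
Then $z=x(P)+2x(Q)$ for some affine $P,Q\in C_n(L)$.
\end{proposition}
\begin{proof}
Let $V$ be the Weil restriction to $K$ of the affine part of $D_z\subseteq C_n\times C_n$.
We need a $K$-point of $V$.
Let $z_1,\ldots,z_n$ be the images of $z$ under the $n$ embeddings of $L$ into $\overline K$ over $K$.
Over $\overline K$, the variety $V$ is a dense open subset of $\prod_iD_{z_i}$.
It is thus geometrically irreducible by Lemma~\ref{lem:fibers}, and $F\coloneqq K(V)$ is regular over $K$.
By Lemma~\ref{lem:T}(2), it suffices to show that $F$ is good.

Let $E\coloneqq F\overline K$, with generic point $(P_i,Q_i)_{i\leq n}$ as in Proposition~\ref{prop:lowpoints}.
The elements $x_i\coloneqq x(P_i)$ are algebraically independent over $\overline K$, and $x(Q_i)=(z_i-x_i)/2$.
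The group $\Gal(E/F)\cong\Gal(\overline K/K)$ permutes $x_1,\ldots,x_n$ as it permutes the embeddings of $L$, hence transitively.

Suppose that $(R,R')$ is an $m$-pair over $F$.
By Proposition~\ref{prop:lowpoints}, each of $R,R'$ is either $\overline K$-rational or among the $P_i$ and $Q_i$.
By Lemma~\ref{lem:good}(1), they are not both $\overline K$-rational.
Therefore
\[
x(R)+2x(R')=c+\alpha x_i+\beta x_j
\]
for some $i,j\leq n$, where $c\in\overline K$, $\alpha\in\{0,1,-\tfrac12\}$, $\beta\in\{0,2,-1\}$, and $(\alpha,\beta)\neq(0,0)$.
This element lies in $F$, so all of $x_1,\ldots,x_n$ occur in it with the same coefficient.
Since $\alpha\neq\beta$, we must have $i=j$.
Since $n\geq2$, some coefficient is then zero, so $\alpha+\beta=0$.
The only possibility is $\alpha=1$ and $\beta=-1$, that is, $R=P_i$ and $R'=Q_i$.
But then $z_i=x(R)+2x(R')\in F\cap\overline K=K$, contrary to $z\notin K$.
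\end{proof}

\begin{thm}\label{thm:defines}
For each $n\geq2$, there is a nonzero polynomial $q_n$ over $\Z$ such that
\[
K=\{z\in L: q_n(z)\neq0\text{ and }z\neq x(P)+2x(Q)\text{ for all affine }P,Q\in C_n(L)\}
\]
whenever $K\models T$ and $[L:K]=n$.
\end{thm}
\begin{proof}
Let $U_L$ be the set of $z\in L$ that are not of the form $x(P)+2x(Q)$ with $P,Q\in C_n(L)$ affine.
Since $K$ has no $n$-pair, $K\subseteq U_L$.
By Proposition~\ref{prop:sum}, every element of $U_L\setminus K$ is algebraic over $\Q$.
The pairs $(L,K)$ under consideration form an elementary class, so by compactness a single nonzero polynomial $q_n$ over $\Z$ vanishes on $U_L\setminus K$ for all of them.
As $U_L\setminus K$ contains no rational number, we may remove the linear factors of $q_n$.
Then $q_n$ has no root in $K$, because $\Q$ is relatively algebraically closed in $K$.
\end{proof}

\subsection{Model completeness and exchange}

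\begin{fact}[{\cite[Section 1]{Po96}}]\label{fact:large}
A field $F$ is \textbf{large} if it satisfies the following equivalent conditions:
\begin{enumerate}
\item $F$ is existentially closed in $F((t))$;
\item $V(F)$ is Zariski dense in every irreducible $F$-variety $V$ with a smooth $F$-point.
\end{enumerate}
Large fields form an elementary class that is closed under algebraic extensions.
\end{fact}

The next lemma is due to Junker and Koenigsmann~\cite{JK10}; we recall the short proof.

\begin{lemma}\label{lem:slim}
Let $F$ be a large field whose theory is model complete after naming the elements of a subfield $F_0$.
Then in every model of this theory, $\acl(A)$ is the relative algebraic closure of $F_0(A)$.
\end{lemma}
\begin{proof}
We may take the model to be $F$ itself.
Let $k$ be the relative algebraic closure of $F_0(A)$, let $a\in F\setminus k$, and let $\varphi$ be a formula over $k$ satisfied by $a$.
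By model completeness, there is a tuple $b$ from $F$ such that $\varphi$ holds of the first coordinate of every $F$-point of the locus $V$ of $(a,b)$ over $k$.
The variety $V$ is geometrically irreducible and $(a,b)$ is a smooth point, so $V(F)$ is Zariski dense.
The first coordinate is nonconstant on $V$, so $\varphi(F)$ is infinite.
\end{proof}

\begin{thm}\label{thm:tame}
The theory $T$ is model complete, and its models are large and very slim.
\end{thm}
\begin{proof}
Let $K\models T$.
If $L/K$ has degree $n\geq2$, then $L\setminus K$ is infinite, so Theorem~\ref{thm:defines} gives affine points $P,Q\in C_n(L)$.
These form an $n$-pair over $L$, so $L$ is not good.
As subfields of good fields are good, every good extension of $K$ is regular.
By Lemma~\ref{lem:T}(2), $K$ is existentially closed in every model of $T$ containing it, so $T$ is model complete by Robinson's test.
By Lemma~\ref{lem:good}(2), $K$ is also existentially closed in $K((t))$, so it is large.
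Now apply Lemma~\ref{lem:slim} with $F_0=\Q$.
\end{proof}

\begin{corollary}\label{cor:nongeometric}
Let $K\models T$ and let $L$ be a proper finite extension of $K$.
Then the pure field $L$ is neither geometric nor model complete, even after naming parameters.
\end{corollary}
\begin{proof}
Write $L=K(\vartheta)$.
Take a sufficiently saturated elementary extension $(L^*,K^*)$ of $(L,K)$, and name all elements of $L$.
Let $u,v\in K^*$ be algebraically independent over $K$, and put $z\coloneqq u+v\vartheta$.
Since $K^*$ is definable in the field $L^*$, we have $u\in\dcl(z)$.
On the other hand, $L^*$ is interpreted in $K^*$ over $K$ using the basis $1,\vartheta,\vartheta^2,\ldots$, and $K^*$ is very slim.
Hence $u\notin\acl(\emptyset)$ and $z\notin\acl(u)$ in $L^*$.
Thus exchange fails over $L$, and $L$ is not geometric with any set of named parameters.
As $L$ is large, Lemma~\ref{lem:slim} shows that it is not model complete with any such set either.
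\end{proof}

Any model of $T$ now satisfies Theorem~\ref{thmA}.

\section{Rosy fields definable in geometric structures}\label{sec:rosy}
In this section, the characteristic is arbitrary.
Let $\M$ be a monster model in which $\acl$ satisfies exchange, and let $\rk$ be the associated rank.
Let $L\subseteq\M^r$ be an infinite field, defined without parameters after adding constants.
Let $n\geq1$ be the dimension of $L$, that is, the largest value of $\rk(a)$ for $a\in L$.
We call $a\in L$ \textbf{wide over $B$} if $\rk(a|B)=n$.

Assume that the pure field $L$ is rosy.
We use only the following consequence~\cite{Ad09}: there is an independence relation $\ind$ on the imaginaries of the field $L$ for which $e\ind_Ae$ implies that $e$ is algebraic over $A$.
It is invariant under automorphisms of $\M$.

\begin{proposition}\label{prop:wide}
There is a small $A\subseteq L$ such that $c\ind_AB$ whenever $B\subseteq L$ is small, $c\in L^k$, and $\rk(c|AB)=kn$.
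\end{proposition}
\begin{proof}
Call $a\in L$ \textbf{steady over $A$} if $a$ is wide over $A$ and $a\ind_AB$ for every small $B\subseteq L$ such that $a$ is wide over $AB$.
Fix $a_0$ wide over $\emptyset$.
If $a_0$ were steady over no small set, we could build an arbitrarily long increasing chain $(A_i)$ of sets over which $a_0$ is wide, with $a_0\ind_{A_i}A_{i+1}$ failing for each $i$.
(Wideness is preserved at limit stages by finite character of $\rk$.)
This contradicts local character and base monotonicity.
So $a_0$ is steady over some $A$, which we now fix.

Suppose that $c_1,\ldots,c_k$ are steady over $A$ and $\rk(c_1,\ldots,c_k|AB)=kn$.
Then $c_i\ind_ABc_1\ldots c_{i-1}$ for each $i$, so $c_1\ldots c_k\ind_AB$ by base monotonicity and transitivity.
It therefore suffices to show that every element wide over $A$ is steady over $A$.

Let $\alpha$ be wide over $AB$.
Choose $a,b$ realizing the type of $a_0$ over $A$ in $\M$, with $\rk(a,b|AB\alpha)=2n$, and put $s\coloneqq a+\alpha b$.
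Both $\rk(s|AB\alpha)$ and $\rk(a,b|AB\alpha s)$ are at most $n$, and their sum is $2n$, so both equal $n$.
Choose $(a',b')$ with the same type in $\M$ as $(a,b)$ over $AB\alpha s$ and with $\rk(a',b'|AB\alpha ab)=n$.
Then $a+\alpha b=a'+\alpha b'$ and $b\neq b'$, so
\[
\alpha=\frac{a-a'}{b'-b},\qquad \rk(a,b,a',b'|AB)=\rk(a,b,a',b',\alpha|AB)=4n.
\]
All of $a,b,a',b'$ are steady over $A$.
By the previous paragraph, $aba'b'\ind_AB$, and hence $\alpha\ind_AB$.
\end{proof}

\begin{thm}\label{thm:rosy}
The field $L$ is perfect and bounded.
If it is stable, then it is algebraically closed.
\end{thm}
\begin{proof}
If $L$ had characteristic $p$ and $\vartheta\in L\setminus L^p$, then $(u,v)\mapsto u^p+\vartheta v^p$ would be a definable injection $L^2\to L$, which is impossible by dimension.
So $L$ is perfect.

Let $A$ be as in Proposition~\ref{prop:wide}, and identify monic polynomials of degree $k$ with tuples in $L^k$.
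For irreducible $b,c\in L^k$, write $b\sim c$ if $L[W]/(b)$ and $L[W]/(c)$ are isomorphic over $L$.
This equivalence relation is definable in the field $L$.
Suppose that it has infinitely many classes, and take $b$ whose class $e$ is not algebraic over $A$.

Choose an element of $L[W]/(b)$ whose coordinate tuple $u\in L^k$ has rank $kn$ over $Ab$.
This element generates the extension, since the nongenerators form a $b$-definable finite union of proper $L$-subspaces.
Let $c$ be its minimal polynomial.
Then $c\sim b$, and $u$ is algebraic over $bc$, so $\rk(c|Ab)=kn$.
Proposition~\ref{prop:wide} gives $c\ind_Ab$.
Hence $e\ind_Ae$, a contradiction.
Thus $L$ is bounded.

Finally, stable theories are rosy, and infinite bounded stable fields are separably closed by a theorem of Poizat~\cite{Po83}.
\end{proof}

Boundedness descends along finite extensions; see~\cite[Section 3]{KMW26}.
Together with the Artin--Schreier theorem, this gives:

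\begin{corollary}\label{cor:descent}
Let $K$ be an infinite geometric field and let $L/K$ be finite.
If the pure field $L$ is rosy, then $K$ is bounded.
If it is stable, then $K$ is algebraically closed or real closed.
\end{corollary}

\section{Final remarks}\label{sec:final}

\begin{remark}
Every $K\models T$ has infinitely many quadratic extensions.
Indeed, $K(t)$ is good by Lemma~\ref{lem:good}(2), so it has a regular extension $K'\models T$ by Lemma~\ref{lem:T}(1).
The elements $t-c$ with $c\in K$ lie in distinct square classes of $K'$, and $K'$ is an elementary extension of $K$.
By Corollary~\ref{cor:descent}, no finite extension of $K$ is rosy.
We do not know whether Theorem~\ref{thmA} has a simple example.
Such an example would be supersimple by~\cite{FKM26} and could not be PAC, since finite extensions of perfect PAC fields are perfect PAC and hence algebraically bounded~\cite{CH04}.
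\end{remark}

\begin{remark}
Our construction adjoins only regular extensions, and it uses control of points on $C_m$ only in degree at most $m$.
To make the field bounded, one would also have to adjoin algebraic towers of unbounded degree without creating $m$-pairs.
Lemma~\ref{lem:height} and Proposition~\ref{prop:lowpoints} give no control over such towers.
\end{remark}

\end{document}
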